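# Cliff's description of the Kashiwara embedding from one telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cliff showed that in types $A,B,C,D$ a certain Kashiwara embedding of $B(\infty)$ is computed by counting entries in the rows of a large tableau, and he determined its image. We give one short proof for all four types. The numbers that govern the tensor product rule on the target telescope to partial weight sums of the tableau. The proof uses neither induction on the rank nor the Kashiwara–Nakashima classification theorem.

## 1. Previous work and what is new

Cliff's theorem [C, Theorems and Corollaries A–D] has two parts:

- **(a)** a tableau formula for a Kashiwara embedding $\Psi$;
- **(b)** linear inequalities describing the image of $\Psi$.

His proof computes the Kashiwara operators on both sides, type by type and colour by colour, in seventeen lemmas and four propositions. It then inducts on the rank. It also relies on the classification of the tableaux in $B(\lambda)$ from [KN].

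Part (b) can also be obtained from the theory of string cones. See Berenstein–Zelevinsky [BZ1] for type $A$, Littelmann [L] for special reduced words, and [BZ2] for all reduced words, using total positivity. Nakashima and Zelevinsky [NZ] give a general method under a positivity hypothesis.

On the tableau side, Hong and Lee realized $B(\infty)$ by marginally large tableaux and related this model to Cliff's [HL1]. They proved analogues for $E_6$ and $E_7$ by checking the operators case by case [HL2]. Han [H] recently gave a tableau description of a polyhedral realization in type $A$. For a minuscule weight, Jang and Scrimshaw [JS] identify the reverse plane partition model (see [DEKM]) with the polyhedral realization of a parabolic subcrystal of $B(\infty)$. The vector representation of type $B$ is not minuscule.

**What is new is the proof.** One identity, Lemma 3, replaces the operator computations and the induction on rank, and it gives (a) and (b) together. In the comparison of operators, the type enters only through three visible properties of the crystal graph of the vector representation. We use only the tensor product rule and the defining properties of the maps in the statement. We also obtain (a) under a slightly weaker hypothesis than Cliff's.

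Several ingredients are borrowed. Indexing coordinates by letters of in-degree one, and recovering the remaining count as a minimum, appear in [HL2]. Lemma 2 is a variant of observations in [HL1] and [SST]. Proving surjectivity by raising to the highest weight is as in [NZ]. Viewing a word through its partial weight sums is the viewpoint of Littelmann's path model. Everything we need from these ideas is proved below.

## 2. The statement

Let $\mathfrak g$ have type $A_n$, $B_n$, $C_n$ ($n\ge1$) or $D_n$ ($n\ge 2$). Put $\ell=n$, except that $\ell=n-1$ in type $D$. We write $e_i,f_i$ for the Kashiwara operators. Since $0$ is a letter in type $B$, we say that an operator is *undefined* where it is usually said to vanish.

### Standard conventions [K1, K2]

In any crystal, $\varphi_i=\varepsilon_i+\langle h_i,\operatorname{wt}\rangle$. Tensor products are associative. For fixed $i$, define the *score* of the factor $b_k$ in $b_1\otimes\dots\otimes b_N$ to be
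$$\varepsilon_i(b_k)-\sum_{j<k}\langle h_i,\operatorname{wt}b_j\rangle .$$

**Tensor product rule.** The value of $\varepsilon_i$ on the product is the maximal score. The operator $e_i$ acts on the first factor of maximal score, and $f_i$ acts on the last. In particular, on $b_1\otimes b_2$ the operator $e_i$ acts on $b_1$ exactly when $\varphi_i(b_1)\ge\varepsilon_i(b_2)$, and $f_i$ acts on $b_1$ exactly when $\varphi_i(b_1)>\varepsilon_i(b_2)$.

The crystal $B_i$ has elements $b_i(-a)$, $a\in\mathbb Z$. The element $b_i(-a)$ has weight $-a\alpha_i$, with $\varepsilon_i=a$ and $\varepsilon_j=-\infty$ for $j\ne i$. The operator $e_i$ lowers $a$ by one.

The element $u_\infty\in B(\infty)$ has weight zero and all $\varepsilon_i=0$. Every element of $B(\infty)$ is $\mathbf fu_\infty$ for some monomial $\mathbf f$ in the $f_i$. The partially defined map $\pi_\lambda$ to $B(\lambda)$ and the Kashiwara embedding $\Psi$ into $B(\infty)\otimes B_{i_1}\otimes\dots\otimes B_{i_N}$ are given by
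$$\pi_\lambda(\mathbf fu_\infty)=\mathbf fu_\lambda,\qquad 
\Psi(\mathbf fu_\infty)=\mathbf f\bigl(u_\infty\otimes b_{i_1}(0)\otimes\dots\otimes b_{i_N}(0)\bigr).$$

### Letters and tableaux

*Letters* are the elements of the crystal $V$ of the vector representation. In type $A$ its arrows are $j\xrightarrow{j}j+1$ for $1\le j\le n$. In the other types they are $j\xrightarrow{j}j+1$ and $\overline{j+1}\xrightarrow{j}\bar j$ for $1\le j<n$, together with
$$B:\ n\xrightarrow{n}0\xrightarrow{n}\bar n,\qquad C:\ n\xrightarrow{n}\bar n,\qquad D:\ n-1\xrightarrow{n}\bar n,\quad n\xrightarrow{n}\overline{n-1}.$$
Write $y\preceq x$ if there is a directed path, possibly empty, from $y$ to $x$. For $1\le r\le\ell$ put $V_r=\{x: r\preceq x\preceq\bar r\}$, omitting the upper bound in type $A$.

A *word* is a tensor product of letters. On a word, $e_i$ is defined exactly when $\varepsilon_i>0$, and $f_i$ exactly when $\varphi_i>0$. A *row word* is a word $x_1\otimes\dots\otimes x_N$, possibly empty, with $x_1\succeq\dots\succeq x_N$ and at most one $0$.

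Tableaux have at most $\ell$ rows. A tableau is identified with the word obtained by reading its columns from right to left, each from top to bottom. For a given shape, let $U$ be the tableau with only $r$'s in row $r$, and let $\lambda=\operatorname{wt}U$. As in [KN] and [C], we identify $u_\lambda$ with $U$ and $B(\lambda)$ with the component of $U$. These are exactly the weights $\lambda$ that Cliff allows.

**Definition.** A tableau is *weakly large* if the following hold for every $r$.

- Each column of height $r$ reads $1,2,\dots,r-1,x$ with $x\in V_r$. We call $x$ its *foot*.
- The feet of the columns of height $r$, read from right to left, form a row word $R_r$.

Thus a weakly large tableau amounts to an arbitrary choice of row words $R_1,\dots,R_\ell$ in the alphabets $V_1,\dots,V_\ell$.

Cliff calls a semistandard tableau *large* if each row $r$ other than the last contains more $r$'s than row $r+1$ has boxes. Such a tableau is weakly large. Indeed, row $r$ of a semistandard tableau weakly increases, has entries $\succeq r$, and contains at most one $0$. So largeness forces every entry above a foot to equal its row number. Semistandardness also requires $u+(r-v+1)\le j$ whenever a column of height $r$ has $j$ in row $u$ and $\bar j$ in row $v$. A foot $\bar j$ with $j<r$ would therefore give $j+1\le j$.

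### The coordinates

Call a letter $z$ a *threshold* if exactly one arrow ends at $z$, and let its *colour* $c(z)$ be the colour of that arrow. Let $Z_r$ be the set of thresholds in $V_r\setminus\{r\}$, listed in the following decreasing order.

| Type | $Z_r$ | Colours |
|---|---|---|
| $A$ | $n+1,\dots,r+1$ | $n,\dots,r$ |
| $B$ | $\bar r,\dots,\overline{n-1},\ 0,\ n,\dots,r+1$ | $r,\dots,n-1,\ n,\ n-1,\dots,r$ |
| $C$ | $\bar r,\dots,\overline{n-1},\ \bar n,\ n,\dots,r+1$ | $r,\dots,n-1,\ n,\ n-1,\dots,r$ |
| $D$ | $\bar r,\dots,\overline{n-2},\ \bar n,\ n,\dots,r+1$ | $r,\dots,n-2,\ n,\ n-1,\dots,r$ |

Cliff's embedding is
$$\Psi:B(\infty)\longrightarrow B(\infty)\otimes\bigotimes_{r=1}^{\ell}\ \bigotimes_{z\in Z_r}B_{c(z)} .$$
For an integer array $a=(a_{r,z})$, write $[a]=u_\infty\otimes\bigotimes_r\bigotimes_{z\in Z_r}b_{c(z)}(-a_{r,z})$. For a threshold $z$ and a letter $x$, put
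$$\mu_z(x)=\begin{cases}0&\text{if }x\not\succeq z,\\ 2&\text{if }z=0\text{ and }x\succ0,\\ 1&\text{otherwise.}\end{cases}$$
For a weakly large tableau $T$, define
$$F(T)=[a],\qquad a_{r,z}=\sum_{x\text{ in }R_r}\mu_z(x).$$
Summing over all of row $r$ gives the same number, because the other entries equal $r$. So for $z\neq0$, $a_{r,z}$ counts the entries $\succeq z$ in row $r$, and $a_{r,0}$ is twice the number of entries $\succ0$ plus the number of $0$'s. These are Cliff's exponents. (In his Theorem B, "$\succ n$" is a misprint for "$\succ0$"; compare his Proposition B.)

**Theorem.**

**(a)** *If $b\in B(\infty)$ and $T=\pi_\lambda(b)$ is weakly large, in particular if it is large, then $\Psi(b)=F(T)$.*

**(b)** *Put $\hat a_{r,z}=a_{r,z}$ for $z\ne0$, and $\hat a_{r,0}=a_{r,0}/2$. The image of $\Psi$ consists of the elements $[a]$ such that all $a_{r,z}$ are nonnegative integers and*
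$$\hat a_{r,z}\ge\hat a_{r,t}\qquad\text{whenever } z\prec t\text{ in }Z_r. \tag{$*$}$$

Read along the table, $(*)$ gives the inequalities of Cliff's Corollaries A–D.

## 3. The proof

We use three properties of the graph $V$, all read off from the list of arrows.

**(G1)** The arrows of colour $\ge r$ are exactly those with both ends in $V_r$.

**(G2)** Along an arrow $y\xrightarrow{i}x$, exactly one of the functions $\mu_z$ changes. It increases by $1$, and $c(z)=i$. We call $z$ the *threshold of the arrow*. We have $z=x$ except when $x$ is not a threshold, which happens only for the following arrows:
$$B:\ 0\to\bar n\ \ (z=0);\qquad D:\ n\to\overline{n-1}\ \ (z=\bar n),\quad \bar n\to\overline{n-1}\ \ (z=n).$$
In every case no letter lies strictly between $z$ and $x$, and every letter $\preceq x$ other than $x$ and $z$ is $\preceq y$.

**(G3)** Only the letter $0$ has an incoming and an outgoing arrow of the same colour. The only incomparable letters are $n$ and $\bar n$ in type $D$, and their colours index orthogonal simple roots.

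Fix a colour $i$, and write $\omega(x)=\langle h_i,\operatorname{wt}x\rangle$.

### Where the operators act

**Lemma 1.** *Let $R$ be a row word. Then $e_iR$ and $f_iR$ are row words when they are defined. If $e_i$ changes an entry $x$ of $R$ to $y$, and $z$ is the threshold of $y\to x$, then that entry is the last entry $\succeq z$ in $R$.*

*Proof.* Let $x'$ be the next entry, if there is one, and suppose that $x'\succeq z$. Then $x'\in\{x,z\}$ by (G2), so $\varepsilon_i(x')>0$. Also $x\ne0$, since otherwise $x'=x=0$. Hence $\varphi_i(x)=0$ by (G3), and $x'$ has a larger score than $x$, a contradiction.

So $x'\not\succeq z$. By (G2) we have $x'\preceq y$, and $x'\ne0$ if $y=0$. Thus $e_iR$ is a row word.

The claim for $f_i$ follows by symmetry. Reverse the word and apply the arrow-reversing involution $x\mapsto\bar x$ of $V$, with $\bar0=0$. This preserves row words and exchanges $e_i$ with $f_i$. In type $A$ use $x\mapsto n+2-x$, which exchanges $e_{n+1-i}$ with $f_i$. ∎

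From now on $T$ is weakly large, and
$$p=\min(i,\ell),\qquad w=R_1\otimes\dots\otimes R_p=x_1\otimes\dots\otimes x_N .$$

**Lemma 2.** *$e_iT$ is defined if and only if $e_iw$ is defined. If $e_i$ or $f_i$ is defined on $w$, then it acts on $T$ by changing the same foot as in $w$, and the result is weakly large.*

*Proof.* Write $T=T'\otimes T''$, where $T'$ consists of the columns of height $\le p$. By (G1), the entries of $T'$ above the feet lie on no $i$-arrow. So $e_i$ and $f_i$ act on $T'$ as they do on $w$.

A column of $T''$ has height greater than $i$, so it does not contain $\bar i$. Its only possible entry with $\varepsilon_i>0$ is a single $i+1$, directly after an $i$. Hence $\varepsilon_i(T'')=0$. Therefore $e_i$ acts on the factor $T'$, and so does $f_i$ when $f_iw$ is defined.

The changed foot belongs to some $R_r$ with $r\le i$. It stays in $V_r$ by (G1), and $R_r$ stays a row word by Lemma 1. ∎

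### The telescoping sum

Put $P_k=-\omega(x_1)-\dots-\omega(x_k)$. The score of $x_k$ in $w$ is
$$s_k=P_{k-1}+\varepsilon_i(x_k)=P_k+\varphi_i(x_k).$$
Set $s_0=P_0=0$.

Let $(r,z)$ index a factor of $F(T)$ of colour $i$. Then $r\le p$ by (G1). The words $R_1,\dots,R_{r-1}$, followed by the entries $\succeq z$ of $R_r$, form a prefix of $w$. Let $k(r,z)$ be its length.

**Lemma 3.** *Let $k=k(r,z)$. The score of the factor $(r,z)$ of $F(T)$ is $P_k$, unless $z=0$ and $R_r$ contains a $0$. In that case $x_k=0$ and the score is $P_k+1=s_k$. In particular, the score always lies between $P_k$ and $s_k$.*

*Proof.* Put $\gamma_t=\langle h_i,\alpha_{c(t)}\rangle$ for each threshold $t$. Along an arrow with threshold $t$, the function $\omega$ drops by $\gamma_t$. Summing along a path and using (G2), we get
$$\omega(y)-\omega(x)=\sum_t\bigl(\mu_t(x)-\mu_t(y)\bigr)\gamma_t\qquad(y\preceq x). \tag{1}$$

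The score in question is
$$a_{r,z}+\sum_{(q,t)\text{ before }(r,z)}a_{q,t}\,\gamma_t .$$
This is a sum of contributions, one from each foot. Consider a foot $x$ in $R_q$.

*If $q>r$,* it contributes nothing.

*If $q<r$,* it contributes $\sum_{t\in Z_q}\mu_t(x)\gamma_t$, which equals $\omega(q)-\omega(x)$ by (1). The letter $q$ lies on no $i$-arrow, by (G1). So the contribution is $-\omega(x)$.

*If $q=r$,* it contributes $\mu_z(x)+S$, where $S=\sum_{t\succ z}\mu_t(x)\gamma_t$. Here a threshold incomparable with $z$ can be ignored, since it has $\gamma_t=0$ by (G3).

- If $x\not\succeq z$, the contribution is zero.
- If $x=z$, it is $1$. This equals $-\omega(x)$ when $z\neq0$, and $-\omega(x)+1$ when $z=0$.
- If $x\succ z$, then (1) with $y=z$ reads $\omega(z)-\omega(x)=2(\mu_z(x)-1)+S$. Moreover $\omega(z)=\mu_z(x)-2$, since both sides are $-1$ for $z\ne0$ and both vanish for $z=0$. Hence $\mu_z(x)+S=-\omega(x)$.

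So each foot $x$ in the prefix contributes $-\omega(x)$, and the other feet contribute nothing. There is an extra $1$ exactly when $z=0$ and $R_r$ contains a $0$, which is then the last letter of the prefix. ∎

**Lemma 4.** *If $e_iT$ is defined, then $F(e_iT)=e_iF(T)$.*

*Proof.* Let $e_i$ change the foot $x=x_k$ of $R_r$ to $y$. By Lemma 2 and the tensor product rule,
$$s_j<s_k\quad(0\le j<k),\qquad s_j\le s_k\quad(0\le j\le N). \tag{2}$$
Let $z\in Z_r$ be the threshold of $y\to x$. By (G2), $F(e_iT)$ is obtained from $F(T)$ by lowering $a_{r,z}$ by one. So we must show that $(r,z)$ is the first factor of maximal score in $F(T)$.

By Lemma 1, $k(r,z)=k$. By (G3), either $P_k=s_k$ or $x=z=0$. In both cases Lemma 3 shows that $(r,z)$ has score $s_k$.

Any factor $(q,t)$ of colour $i$ has score at most $s_{k(q,t)}\le s_k$. If it precedes $(r,z)$, then either $q<r$, or $q=r$ and $t\succ z$, in which case $x\not\succeq t$ by (G2). Either way $k(q,t)<k$, so its score is less than $s_k$ by (2). Finally, $u_\infty$ has score $0<s_k$, and the factors of other colours have score $-\infty$. ∎

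### Proof of (a)

Write $b=f_{i_1}\cdots f_{i_d}u_\infty$, so that $T=f_{i_1}\cdots f_{i_d}U$. Apply $e_{i_1},\dots,e_{i_d}$ to $T$ in turn. By Lemma 2 all the resulting tableaux are weakly large, so Lemma 4 gives
$$e_{i_d}\cdots e_{i_1}F(T)=F(U)=\Psi(u_\infty).$$
Hence $F(T)=f_{i_1}\cdots f_{i_d}\Psi(u_\infty)=\Psi(b)$. ∎

### Proof of (b)

*Every $\Psi(b)$ is some $F(T)$.* Write $b=f_{i_1}\cdots f_{i_d}u_\infty$. Choose the shape with $d$ columns of each height $1,\dots,\ell$, and apply these $d$ operators to $U$ one at a time. Before each application of an $f_i$, fewer than $d$ feet have changed, so $R_p$ still ends with the letter $p=\min(i,\ell)$. Thus $\varphi_i(w)\ge\varphi_i(p)>0$, and Lemma 2 applies. So $T=\pi_\lambda(b)$ is defined and weakly large, and $\Psi(b)=F(T)$ by (a).

*Every $F(T)$ is some $\Psi(b)$.* Let $T\ne U$ be weakly large, and let $r$ be least such that $R_r$ has an entry other than $r$. Its first entry $x$ satisfies $x\succ r$, so by (G1) an arrow of some colour $i\ge r$ ends at $x$. The letters of $w$ before this entry are among $1,\dots,r-1$ and lie on no $i$-arrow. So it has score $\varepsilon_i(x)>0$, and by Lemma 2 the tableau $e_iT$ is defined and weakly large. Each such step raises the weight within a finite set of tableaux, so by repeating we reach $U$. Hence $T=\mathbf fU=\pi_\lambda(\mathbf fu_\infty)$ for some $\mathbf f$, and (a) applies.

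*The elements $F(T)$ are exactly those described in (b).* The words $R_r$ can be chosen independently, so fix $r$. The numbers $\mu_z(x)$ attached to one letter $x$ are nonnegative and satisfy $(*)$. So do their sums.

Conversely, let nonnegative integers $a_{r,z}$ satisfy $(*)$. Define $A$ on $V_r\setminus\{r\}$ by $A_z=a_{r,z}$ for thresholds $z\ne0$, together with
$$B:\ A_0=\lceil a_{r,0}/2\rceil,\quad A_{\bar n}=\lfloor a_{r,0}/2\rfloor;\qquad D:\ A_{\overline{n-1}}=\min(a_{r,n},a_{r,\bar n}).$$
By $(*)$, $A$ weakly decreases along $\preceq$. For $1\le k\le\max A$, let $v_k$ be the greatest letter $v$ with $A_v\ge k$. This exists in type $D$ too, because if $n$ and $\bar n$ both qualify, then so does $\overline{n-1}$.

Then $v_1\succeq v_2\succeq\cdots$, and exactly $A_v$ of these letters are $\succeq v$. In type $B$ the number of $0$'s is $A_0-A_{\bar n}\le1$, and $\sum_k\mu_0(v_k)=A_0+A_{\bar n}=a_{r,0}$. So $R_r=v_1\otimes v_2\otimes\cdots$ is a row word with the prescribed coordinates. ∎

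## 4. An example

In type $B_2$ we have $\langle h_2,\alpha_1\rangle=-2$. Take
$$T=\begin{matrix}1&1&1&1&2&0&\bar2&\bar1\\ 2&\bar2&\bar2\end{matrix}$$
Then $R_1=\bar1\,\bar2\,0\,2\,1$ and $R_2=\bar2\,\bar2\,2$, so
$$F(T)=u_\infty\otimes b_1(-1)\otimes b_2(-5)\otimes b_1(-4)\otimes b_2(-4).$$
For $i=2$, the scores of $w=R_1\otimes R_2$ are $0,2,\mathbf 3,2,0,2,\mathbf 4,4$. The two factors of colour $2$ have $k(1,0)=3$ and $k(2,0)=7$. Their scores are $5-2=3$ and $4-2+10-8=4$, as Lemma 3 predicts. So $e_2$ changes the seventh letter of $w$ from $\bar2$ to $0$, and it changes the last factor of $F(T)$ to $b_2(-3)$.
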